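\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lt}{\Lambda^{\mathrm{top}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Connes Fusion of Fock Bimodules and the Free Fermion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ludewig and Roos proved that the algebraic tensor product of two Fock bimodules is, up to a line, the Fock bimodule of the composed Lagrangian, and they expected the same for Connes fusion. We compute the fusion product for arbitrary Lagrangians. When it is non-zero, the expected formula holds precisely if the middle von Neumann algebra is semifinite, and it is then unitary and coherent. In type III it always fails, and we give the formula that replaces it. As an application, we lift the anomaly theory of the free fermion to von Neumann algebras and construct the free fermion as a field theory twisted by it.
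\end{abstract}

\tableofcontents

\section{Introduction}

A functorial field theory attaches linear data to manifolds in a way that is compatible with gluing. The partition function of the free fermion is an element of a line, so this theory has to be formulated relative to a second one, its \emph{anomaly theory}. Ludewig and Roos \cite{LR} constructed the latter as a functor that takes closed hypersurfaces to Clifford algebras and bordisms to Fock bimodules. Their main tool is a Gluing Theorem. For Lagrangians $L_{01}\subset W_0\oplus -W_1$ and $L_{12}\subset W_1\oplus -W_2$ subject to closed range and finiteness hypotheses, it provides an isomorphism
\begin{equation}\label{Alg}
\Lambda(L_{01}\circ L_{12})\otimes\Lt K\;\cong\;\Lambda L_{01}\otimes_{\Cl(W_1)}\Lambda L_{12},
\end{equation}
where $K=\{w\mid (0,w)\in L_{01},\ (w,0)\in L_{12}\}$.

This statement is algebraic, and it says nothing about Hilbert spaces or unitarity. Replace each $\Lambda L$ by its completion $\F(L)$, and $\Cl(W_1)$ by a von Neumann completion $A$. It is expected in \cite[\S1]{LR} that \eqref{Alg} turns into
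\begin{equation}\label{Exp}
\F(L_{01}\circ L_{12})\otimes\Lt K\;\cong\;\F(L_{01})\boxtimes_A\F(L_{12}),
\end{equation}
with $\boxtimes$ the fusion product of Connes. The question is left open there, also for the Lagrangians coming from bordisms \cite[\S4.2]{LR}. The obstacle is that there is no evident map from the algebraic tensor product to the fusion product.

\medskip

In this paper we settle the question for all pairs of Lagrangians in separable Hilbert spaces. The two Lagrangians induce quasi-free states of $\Cl(W_1)$, with covariances $S$ and $S'$. Unless $S^{1/2}-S'^{1/2}$ is Hilbert--Schmidt, the fusion product vanishes. If it is Hilbert--Schmidt, then the hypotheses for \eqref{Alg} hold automatically, and Thm.~\ref{Fusion} gives a canonical unitary isomorphism
\[
\F(L_{01}^\flat\circ L_{12})\otimes\Lt K\;\cong\;\F(L_{01})\boxtimes_A\F(L_{12}).
\]
Here $L_{01}^\flat$ is obtained from $L_{01}$ by replacing the operator of which it is the graph by its phase.

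Our main result, Thm.~\ref{Gluing}, says when the decoration $\flat$ can be dropped: \emph{the formula \eqref{Exp} holds if and only if $A$ is semifinite}, that is, if and only if $S(1-S)(1-2S)^2$ is of trace class. In that case the algebraic tensor product is a dense subspace of the fusion product, and the unitaries \eqref{Exp} are coherent (Thm.~\ref{Coherence}). In type III there is no non-zero bimodule map from one product to the other.

\medskip

The algebras that come from bordisms are of type I, so the anomaly theory lifts to von Neumann algebras (Thm.~\ref{Twist}). We then turn to the free fermion itself, whose construction is posed as a problem in \cite[\S4.1]{LR}. Thm.~\ref{Fermion} constructs it in every dimension $d\geq2$ as a twisted field theory with values in Hilbert spaces. Its partition function is the zeta-regularized determinant of the Dirac operator.

\medskip

The operator algebraic results are in \S\ref{SecAlg} and the geometric ones in \S\ref{SecGeo}. In \S\ref{SecOut} we list what is not addressed here.

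\medskip

The use of Connes fusion for gluing Fock modules goes back to Stolz and Teichner \cite[\S4.3]{ST}, and we claim no novelty for the bare existence of an isomorphism in type I. The fusion of free fermions on a circle along half circles, a type III$_1$ situation, is treated by Wassermann \cite{Wa} and by Kristel and Waldorf \cite{KW}. As in their work, our proof of Thm.~\ref{Fusion} compares Fock space with the standard form. Ludewig \cite{Lu} recast \eqref{Alg} as a functor from Lagrangian correspondences to algebraic bimodules, and we borrow his correspondences in \S\ref{SecCoh}.

A projective version of the free fermion is due to Mickelsson and Scott \cite{MS}. The two-dimensional conformal theory is constructed by Tener \cite{Te}, and the free scalar field by Kandel \cite{Ka}. The analytic input for our Thm.~\ref{Fermion} is the gluing formula of Loya and Park \cite{LP}.

\section{Clifford--von Neumann Algebras and their Modules}\label{SecAlg}

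We first recall the completions of a Clifford algebra and describe a Lagrangian in terms of its covariances. We then compute the fusion product, and finally prove coherence. For standard forms, measurable operators and fusion we refer to \cite[Ch.~IX]{Ta}.

\subsection{Covariances and Completions}

We keep the conventions of \cite[\S2]{LR}, except that every $W$ is now a separable complex Hilbert space. It carries a real structure $w\mapsto\bar w$, and $-W$ carries the negative one. We put $b(v,w)=\langle\bar v,w\rangle$. The graded $*$-algebra $\Cl(W)$ has the relations $vw+wv=b(v,w)$ and $w^*=\bar w$.

A subspace $L$ is \emph{Lagrangian} if $\bar L=L^\perp$. The Hilbert space completion $\F(L)$ of the exterior algebra $\Lambda L$ is an irreducible $\Cl(W)$-module, whose vacuum $\Omega$ is annihilated by $\bar L$. Any vector $\xi$ in a $\Cl(W)$-module that is annihilated by $\bar L$ determines a homomorphism from $\Lambda L$ with $\Omega\mapsto\xi$ \cite[Lemma~2.14]{LR}. In a $*$-representation, this homomorphism is $\|\xi\|$ times an isometry.

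A \emph{covariance} is an operator $0\le S\le1$ with $\bar S=1-S$. It defines an even quasi-free state $\varphi_S$ with $\varphi_S(v^*w)=\langle v,Sw\rangle$. Let $A_S$ be the graded von Neumann algebra generated in its GNS representation. We use the following known facts.

\begin{theorem}[{\cite{PS,Ar}, \cite[\S3]{MY}}]\label{Known}
The states $\varphi_S$ and $\varphi_{S'}$ are quasi-equivalent if $S^{1/2}-S'^{1/2}$ is Hilbert--Schmidt, and disjoint otherwise. The vector $\varphi_S^{1/2}$ representing $\varphi_S$ in the positive cone of $L^2(A_S)$ satisfies
\begin{equation}\label{KMS}
\bigl((1-S)^{1/2}w\bigr)\,\varphi_S^{1/2}=\varphi_S^{1/2}\,\bigl(S^{1/2}w\bigr),\qquad w\in W.
\end{equation}
\end{theorem}

In the quasi-equivalent case we write $S\sim S'$. Then $A_S=A_{S'}$, and $S-S'$ is Hilbert--Schmidt. The vacuum state of $\F(L)$ has as covariance the projection $P_L$ onto $L$. Hence
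\begin{equation}\label{Shale}
\text{\emph{if $\overline{L'}$ annihilates a non-zero vector of $\F(L)$, then $P_L-P_{L'}$ is Hilbert--Schmidt.}}
\end{equation}
Let $e\in A_S$ be the support of $\varphi_S$, and put $W^\circ=\ker(S(1-S))^\perp$. By \eqref{KMS}, we have $(1-e)we=0$ for all $w$ in a dense subspace of $W^\circ$. Taking adjoints gives the first of the following relations, and the other two are immediate:
\begin{equation}\label{Support}
ew=we\ \ (w\in W^\circ),\qquad we=0\ \ (w\in\ker S),\qquad ew=0\ \ (w\in\ker(1-S)).
\end{equation}

\medskip

A graded $\Cl(W_0)$-$\Cl(W_1)$-bimodule is the same as a graded $\Cl(W_0\oplus-W_1)$-module, via
\begin{equation}\label{Action}
c(w_0,w_1)\xi=w_0\xi+(-1)^{|\xi|}\xi w_1 .
\end{equation}
We call a homogeneous vector $\xi$ a \emph{vacuum} for $L\subset W_0\oplus-W_1$ if $c(\bar L)\xi=0$. Explicitly, this means that $\bar w_0\xi=(-1)^{|\xi|}\xi\bar w_1$ for all $(w_0,w_1)\in L$. If $N$ is finite-dimensional, the line $\Lt N$ has the parity of $\dim N$. The bimodule $\F(L)\otimes\Lt N$ is the one on which $c$ acts through the first factor.

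Let $H$ be a right and $H'$ a left Hilbert module over a von Neumann algebra $A$. The \emph{fusion product} $H\boxtimes_AH'$ is the completion of $\mathrm{Hom}_{A^{\mathrm{op}}}(L^2(A),H)\otimes_AH'$ with respect to
\[
\langle y\otimes\eta,\,y'\otimes\eta'\rangle=\langle\eta,\,y^*y'\eta'\rangle,\qquad\text{where } y^*y'\in A .
\]
If the ranges of a family of maps $y$ span a dense subspace of $H$, then the corresponding vectors $y\otimes\eta$ span a dense subspace of $H\boxtimes_AH'$.

\subsection{Lagrangians and their Covariances}

Let $L\subset W_0\oplus-W_1$ be a Lagrangian, and write
\begin{equation}\label{Blocks}
P_L=\begin{pmatrix}R&\beta\\ \beta^*&1-S\end{pmatrix}.
\end{equation}
The identity $\bar P_L=1-P_L$ says that $R$ and $S$ are covariances and that $\bar\beta=\beta$. We call $R$ the \emph{left} and $S$ the \emph{right covariance} of $L$. From $P_L^2=P_L$ we get
\[
\beta^*\beta=S(1-S),\qquad\beta\beta^*=R(1-R),\qquad R\beta=\beta S .
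\]
Hence $\beta=U\sqrt{S(1-S)}$ for a real unitary $U\colon W_1^\circ\to W_0^\circ$ with $RU=US$. This yields the normal form of Halmos \cite{Ha},
\begin{equation}\label{Normal}
L=\ker(1-R)\oplus\ker S\oplus\bigl\{(US^{1/2}w,(1-S)^{1/2}w)\mid w\in W_1^\circ\bigr\}.
\end{equation}

\begin{definition}[Flattening]
The \emph{flattening} of $L$ is the Lagrangian
\[
L^\flat=\ker(1-R)\oplus\ker S\oplus\bigl\{(Uw,w)\mid w\in W_1^\circ\bigr\}.
\]
Its right covariance $S^\flat$ equals $\frac12$ on $W_1^\circ$ and $S$ on the complement.
\end{definition}

Every covariance $S$ on $W$ is both the left and the right covariance of the Lagrangian
\[
L_S=\{(S^{1/2}w,(1-S)^{1/2}w)\mid w\in W\}.
\]

\begin{lemma}\label{Completion}
The two actions on $\F(L)$ extend to faithful normal actions of $A_R$ and $A_S$. The even part of the center of $A_S$ is $\C$, and $L^2(A_S)\cong\F(L_S)$.
\end{lemma}

\begin{proof}
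By Wick's formula, the states $a\mapsto\langle\Omega,a\Omega\rangle$ and $a\mapsto\langle\Omega,\Omega a\rangle$ are quasi-free. The first has covariance $R$. The second has covariance $S$, because $\langle\Omega,\Omega v^*w\rangle=\langle\bar w,(1-S)\bar v\rangle=\langle v,Sw\rangle$.

Consider the von Neumann algebra generated by one of the actions. An even central element commutes with both actions and with the grading, hence with \eqref{Action}, so it is a scalar. The central support of the vacuum state is even, hence equal to $1$. So the algebra is the one generated in the GNS representation of that state. Finally, $\varphi_S^{1/2}$ generates the bimodule $L^2(A_S)$, and it is a vacuum for $L_S$ by \eqref{KMS}.
\end{proof}

The criterion in the next lemma is classical \cite{PS,MuY}. We include a proof because we also need the statement about the density.

\begin{lemma}\label{Semifinite}
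The algebra $A_S$ is either semifinite or of type III. It is semifinite if and only if
\begin{equation}\label{TraceCond}
\Tr\bigl(S(1-S)(1-2S)^2\bigr)<\infty .
\end{equation}
In that case it has a grading-invariant faithful normal semifinite trace $\tau$, unique up to a positive factor, and the density of $\varphi_S$ lies in $L^2(A_S,\tau)$.
\end{lemma}

\begin{proof}
The alternative, and the uniqueness of $\tau$, follow from the triviality of the even center.

Assume \eqref{TraceCond}. Let $W'$ and $V$ be the spectral subspaces of $S$ for $[\frac14,\frac34]$ and $(\frac34,1]$, so that $W=W'\oplus V\oplus\bar V$. Put $s=S|_V$. Then $1-s$ is of trace class, and $1-2S$ is Hilbert--Schmidt on $W'$. Hence $S\sim\frac12\oplus P_V$. It follows that
\[
A_S=M\,\bar\otimes\,B(\F(V)),
\]
where $M$ is the completion of $\Cl(W')$ in its tracial state $\tr=\varphi_{1/2}$, and $w\in W'$ acts as $w\otimes\Gamma$, with $\Gamma$ the grading operator. We take $\tau=\tr\otimes\Tr$.

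Choose an orthonormal eigenbasis $v_j$ of the spectral subspace for $(\frac12,\frac34]$, with eigenvalues $\frac12(1+t_j)$. The elements $\epsilon_j=v_j^*v_j-v_jv_j^*$ are commuting even symmetries, and their products are orthonormal. Since $\sum t_j^2<\infty$, the product $h'=\prod_j(1+t_j\epsilon_j)$ converges in $L^2(M)$. Let
\[
h''=\det(s)\,\Lambda\bigl(s^{-1}(1-s)\bigr),
\]
a density matrix on $\F(V)$. Then $h'\otimes h''\in L^2(A_S,\tau)$ is the density of $\varphi_S$. Indeed, both states are even product states for the decomposition of $W$ into $\ker(1-2S)$ and planes spanned by an eigenvector and its conjugate, and they agree on each factor.

Conversely, let $A_S$ be semifinite. Averaging over the grading gives an invariant trace. Let $h$ be the density of $\varphi_S$, so that $\varphi_S^{1/2}=h^{1/2}$. Put $\Delta=(1-S)S^{-1}$ on $W^\circ$ and $\Delta=1$ on its complement. The unitaries $\Delta^{it}$ are real.

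On the spectral subspaces of $S$ for $[\varepsilon,1-\varepsilon]$, equation \eqref{KMS} says that $w\mapsto wh^{1/2}$ intertwines $\Delta^{1/2}$ with the square root of the modular operator of $\varphi_S$ on $eA_Se$. By functional calculus, $h^{it}w=(\Delta^{it}w)h^{it}$ for $w\in W^\circ$. Together with \eqref{KMS} and \eqref{Support}, this shows that $h^{1/2+it}\in L^2(A_S)\cong\F(L_S)$ is a vacuum for $(\Delta^{it}\oplus1)L_S$. By \eqref{Shale}, the Hilbert--Schmidt norm
\[
f(t)=\bigl\|(\Delta^{it}-1)\sqrt{S(1-S)}\bigr\|_2
\]
is finite for all $t$. The function $f$ is even, subadditive and lower semicontinuous, so it is locally bounded by Baire's theorem. Therefore
\[
\int_0^1f(t)^2\,dt=2\Tr\Bigl(S(1-S)\Bigl(1-\frac{\sin\log\Delta}{\log\Delta}\Bigr)\Bigr)<\infty .
\]
This implies \eqref{TraceCond}, since $(1-2S)^2=\tanh^2(\frac12\log\Delta)$ on $W^\circ$, and $\tanh^2(\frac x2)$ is bounded by a constant multiple of $1-\frac{\sin x}{x}$.
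\end{proof}

For the rest of \S\ref{SecAlg}, let $L_{01}\subset W_0\oplus-W_1$ and $L_{12}\subset W_1\oplus-W_2$ be Lagrangians. We use the notation \eqref{Blocks} for $L_{01}$, and write $S'$ for the left covariance of $L_{12}$. We put
\[
L_{02}=L_{01}\circ L_{12}=\{(v_0,v_2)\mid\exists v_1:(v_0,v_1)\in L_{01},\ (v_1,v_2)\in L_{12}\}.
\]
The space $K$ from \eqref{Alg} is $\ker S\cap\ker(1-S')$. The difference map
\[
\sigma\colon L_{01}\oplus L_{12}\longrightarrow W_1,\qquad(v_0,v_1,v_1',v_2)\longmapsto v_1-v_1',
\]
satisfies $\sigma\sigma^*=1-S+S'$, and the kernel of this operator is $\bar K$. If $\sigma\sigma^*$ is Fredholm, then $\sigma$ has closed range and $K$ is finite-dimensional. So \cite[Thms.~2.11 and 2.15]{LR} give the following.

\begin{theorem}[Ludewig--Roos]\label{AlgGluing}
If $1-S+S'$ is Fredholm, then $n=\dim K$ is finite, $L_{02}$ is a Lagrangian, and there is a bimodule isomorphism
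\[
\alpha\colon\Lambda L_{02}\otimes\Lt K\longrightarrow\Lambda L_{01}\otimes_{\Cl(W_1)}\Lambda L_{12}
\]
which sends $\Omega_{02}\otimes u_1\wedge\dots\wedge u_n$ to $\Omega_{01}u_1\cdots u_n\otimes\Omega_{12}$.
\end{theorem}

\subsection{Fock Bimodules and their Fusion Product}

Write $\F_{ij}=\F(L_{ij})$. By Lemma~\ref{Completion}, there is a unique right $A_S$-linear partial isometry
\[
x\colon L^2(A_S)\longrightarrow\F_{01}\qquad\text{with}\qquad x\varphi_S^{1/2}=\Omega_{01},\quad x^*x=e .
\]

\begin{theorem}[Fusion]\label{Fusion}
If $S\not\sim S'$, then the fusion product of $\F_{01}$ and $\F_{12}$ is zero over every von Neumann completion of $\Cl(W_1)$ that acts normally on both.

If $S\sim S'$, put $A=A_S=A_{S'}$. Then $K$ is finite-dimensional, both $L_{02}$ and $L_{01}^\flat\circ L_{12}$ are Lagrangians, and there is a unique unitary isomorphism of graded bimodules
\[
\F(L_{01}^\flat\circ L_{12})\otimes\Lt K\longrightarrow\F_{01}\boxtimes_A\F_{12}
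\]
which sends $\Omega\otimes u_1\wedge\dots\wedge u_n$ to a positive multiple of $x\otimes u_1\cdots u_n\Omega_{12}$.
\end{theorem}

\begin{proof}
If $S\not\sim S'$, then by Thm.~\ref{Known} the two actions are supported on orthogonal central projections, and the fusion product vanishes.

Let $S\sim S'$. Then $S'-S$ is compact and $1-S^\flat+S\ge\frac12$. So both $1-S+S'$ and $1-S^\flat+S'$ are Fredholm, and Thm.~\ref{AlgGluing} applies to $(L_{01},L_{12})$ and to $(L_{01}^\flat,L_{12})$. The two pairs have the same space $K$, because $\ker S^\flat=\ker S$.

\medskip\noindent\emph{Step 1: The map $x$ is a vacuum for $L_{01}^\flat$.}
Composition of operators makes $\mathrm{Hom}_{A^{\mathrm{op}}}(L^2(A),\F_{01})$ a graded $\Cl(W_0)$-$\Cl(W_1)$-bimodule, in which $x$ is even. We have to show that
\[
vx=0\ \ (v\in\ker R),\qquad xw=0\ \ (w\in\ker(1-S)),\qquad(Uw)x=xw\ \ (w\in W_1^\circ).
\]
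Note that $x=xe$, and that a bounded right $A$-linear map $y$ with $y\varphi_S^{1/2}=0$ satisfies $ye=0$. So the first identity follows from $v\Omega_{01}=0$, and the second from \eqref{Support}. For the third, let $w=(1-S)^{1/2}w'$ with $w'\in W_1^\circ$. By \eqref{Normal} and \eqref{KMS},
\[
(Uw)x\varphi_S^{1/2}=(Uw)\Omega_{01}=\Omega_{01}(S^{1/2}w')=x\bigl(\varphi_S^{1/2}(S^{1/2}w')\bigr)=xw\varphi_S^{1/2}.
\]
Hence $(Uw)x=xwe=xw$ by \eqref{Support}. Such $w$ are dense in $W_1^\circ$.

\medskip\noindent\emph{Step 2: The isomorphism.}
By Step 1, there is a bimodule map $\Lambda L_{01}^\flat\to\mathrm{Hom}_{A^{\mathrm{op}}}(L^2(A),\F_{01})$ with $\Omega\mapsto x$. It induces a bimodule map
\[
\Lambda L_{01}^\flat\otimes_{\Cl(W_1)}\Lambda L_{12}\longrightarrow\F_{01}\boxtimes_A\F_{12}.
\]
The range is dense, because the ranges of the maps $ax$, $a\in\Cl(W_0)$, contain the vectors $a\Omega_{01}a'$, $a'\in\Cl(W_1)$. The map is non-zero, because $\|x\otimes\eta\|=\|e\eta\|$ and $A$ acts faithfully on $\F_{12}$.

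By Thm.~\ref{AlgGluing}, the vector $x\otimes u_1\cdots u_n\Omega_{12}$, for a basis $u_j$ of $K$, is therefore a non-zero vacuum for $L_{01}^\flat\circ L_{12}$ that generates a dense sub-bimodule. Normalizing it gives the unitary.
\end{proof}

In particular, $\F_{01}\boxtimes_A\F_{12}$ is irreducible as a graded bimodule. We can now prove the main theorem.

\begin{theorem}[Gluing]\label{Gluing}
Let $S\sim S'$ and $A=A_S$. The following statements are equivalent.
\begin{enumerate}
\item[{\normalfont($i$)}] The algebra $A$ is semifinite; equivalently, \eqref{TraceCond} holds.
\item[{\normalfont($ii$)}] There is a non-zero bimodule map $\Lambda L_{01}\otimes_{\Cl(W_1)}\Lambda L_{12}\to\F_{01}\boxtimes_A\F_{12}$.
\item[{\normalfont($iii$)}] The bimodules $\F_{02}\otimes\Lt K$ and $\F_{01}\boxtimes_A\F_{12}$ are isomorphic.
\end{enumerate}
If they hold, there is a grading-preserving map $\iota$ as in {\normalfont($ii$)}, canonical up to a positive factor, which is injective with dense range. A positive multiple of $\iota\circ\alpha$ extends to a unitary isomorphism $\F_{02}\otimes\Lt K\to\F_{01}\boxtimes_A\F_{12}$.
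\end{theorem}

The maps in ($ii$) and ($iii$) are not required to preserve the grading.

\begin{proof}
\emph{Step 1: Products of vectors.}
Let $A$ be semifinite, with $\tau$ as in Lemma~\ref{Semifinite}. Embed a right module $H$ into the columns, and a left module $H'$ into the rows, with entries in $L^2(A,\tau)$. Then $H\boxtimes_AH'$ is a subspace of $L^2(\tilde A)$, where $\tilde A=B(\ell^2)\,\bar\otimes\,A$, and $y\otimes\eta$ is a matrix product.

For $\xi\in H$ and $\eta\in H'$, let $\xi\boxtimes\eta$ be their product as measurable operators affiliated with $\tilde A$, provided that it lies in $L^2$. If $\xi=x_\xi h_\xi^{1/2}$ is the polar decomposition, so that $h_\xi$ is the density of the vector functional of $\xi$, then
\begin{equation}\label{Product}
\xi\boxtimes\eta=x_\xi\otimes h_\xi^{1/2}\eta .
\end{equation}
So the product does not depend on the embeddings. It commutes with bounded module maps, and rescaling $\tau$ changes it by a positive factor.

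The vectors with $h_\xi\in L^2(A,\tau)$ are those that lie in $L^4(\tilde A)$. They form a subspace that is invariant under $A$ and under its commutant, and the same holds in $H'$. By H\"older's inequality, the product of two such \emph{$L^4$-vectors} is defined. It is bilinear and $A$-balanced, because measurable operators form an algebra.

\medskip\noindent\emph{Step 2: The semifinite case.}
By Lemma~\ref{Semifinite}, the densities $h$ of $\varphi_S$ and $k$ of $\varphi_{S'}$ lie in $L^2(A,\tau)$. So the two vacua are $L^4$-vectors, and hence so are all elements of $\Lambda L_{01}$ and $\Lambda L_{12}$. We put $\iota(\xi\otimes\eta)=\xi\boxtimes\eta$. This is a grading-preserving bimodule map, and
\begin{equation}\label{Norm}
\|\Omega_{01}a\boxtimes\Omega_{12}\|=\|h^{1/2}ak^{1/2}\|_2,\qquad a\in\Cl(W_1).
\end{equation}
Suppose that $\iota=0$. The map $a\mapsto h^{1/2}ak^{1/2}$ is continuous from the $\sigma$-weak topology of $A$ to the weak topology of $L^2$, so it vanishes on all of $A$. Then the supports of $h$ and $k$ have orthogonal central supports. This is absurd, since both central supports equal $1$.

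Hence $\iota\circ\alpha$ is non-zero, and so it is a positive multiple of an isometry. Its range is dense because the fusion product is irreducible. This proves that ($i$) implies ($ii$), ($iii$) and the final claims.

\medskip\noindent\emph{Step 3: The converse.}
Assume ($ii$) or ($iii$). Then the fusion product contains a vector $\xi\ne0$ such that $\bar v_0\xi=(-1)^n\xi\bar v_2$ for all $(v_0,v_2)\in L_{02}$. A non-zero homogeneous component of $\xi$ is a vacuum for one of the two Lagrangians
\[
L^\pm=\{(v_0,\pm v_2)\mid(v_0,v_2)\in L_{02}\}.
\]
By Thm.~\ref{Fusion} and \eqref{Shale}, the projections onto this Lagrangian and onto $L_{01}^\flat\circ L_{12}$ differ by a Hilbert--Schmidt operator. Hence $b$ restricts to a Hilbert--Schmidt form on $L^\pm\times(L_{01}^\flat\circ L_{12})$. We compute this form, writing $\equiv$ for equality modulo Hilbert--Schmidt operators.

By polar decomposition of the projection $L_{12}\to W_1$, there is a bounded map $j\colon W_1\to L_{12}$ whose $W_1$-component is $S'^{1/2}$. For $w\in W_1^\circ$, put
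\begin{align*}
\lambda w&=\bigl((USw,\sqrt{S(1-S)}\,w),\ j(1-S)^{1/2}w\bigr)\in L_{01}\oplus L_{12},\\
\lambda'w&=\bigl((US^{1/2}w,S^{1/2}w),\ jw\bigr)\in L_{01}^\flat\oplus L_{12}.
\end{align*}
Since $S^{1/2}\equiv S'^{1/2}$, we have $\sigma\lambda\equiv0$ and $\sigma\lambda'\equiv0$. For both pairs of Lagrangians, $\sigma$ has closed range. So projecting onto $\ker\sigma$ changes $\lambda$ and $\lambda'$ only by Hilbert--Schmidt operators. Write the projected maps as $(\lambda_0,\lambda_1,\lambda_1,\lambda_2)$ and $(\lambda_0',\lambda_1',\lambda_1',\lambda_2')$. Then $(\lambda_0,\pm\lambda_2)$ takes values in $L^\pm$, the map $(\lambda_0',\lambda_2')$ takes values in $L_{01}^\flat\circ L_{12}$, and
\[
\lambda_0\equiv US,\qquad\lambda_1\equiv\sqrt{S(1-S)},\qquad\lambda_0'\equiv US^{1/2},\qquad\lambda_1'\equiv S^{1/2}.
\]
As $L_{12}$ is isotropic, $b(\lambda_2w,\lambda_2'w')=b(\lambda_1w,\lambda_1'w')$. Using $\bar S=1-S$ and $\bar U=U$, we find
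\[
b(\lambda_0w,\lambda_0'w')\mp b(\lambda_2w,\lambda_2'w')\equiv\bigl\langle\bar w,\bigl((1-S)S^{1/2}\mp S(1-S)^{1/2}\bigr)w'\bigr\rangle .
\]
Thus $\sqrt{S(1-S)}\,\bigl((1-S)^{1/2}\mp S^{1/2}\bigr)$ is Hilbert--Schmidt. Multiplying by $(1-S)^{1/2}\pm S^{1/2}$ gives \eqref{TraceCond}.
\end{proof}

\begin{example}
Let $W=V\oplus\bar V$ with $V$ infinite-dimensional, and let $S=s\oplus(1-s)$ for a number $0<s<\frac12$. Take $L_{01}=L_{12}=L_S$, which is the graph of a bounded invertible operator. Then $K=0$, and $L_S^\flat$ is the diagonal. The fusion product is $\F(L_S)$, on which $\Cl(W)$ generates the Powers factor of type III$_\lambda$, with $\lambda=s/(1-s)$. On $\F(L_S\circ L_S)$ it generates the one of type III$_{\lambda^2}$.
\end{example}

\subsection{Coherence}\label{SecCoh}

From now on, each space $W_i$ comes with a covariance $S_i$ satisfying \eqref{TraceCond}, and we write $A_i=A_{S_i}$. To absorb the line $\Lt K$, we pass from relations to correspondences, as in \cite{Lu}.

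\begin{definition}[Correspondences]
A \emph{correspondence} from $W_1$ to $W_0$ is a linear map $\Hh\to W_0\oplus-W_1$ whose kernel $N$ is finite-dimensional and whose image is a Lagrangian $L$ with left covariance $\sim S_0$ and right covariance $\sim S_1$. Its \emph{Fock bimodule} is the $A_0$-$A_1$-bimodule
\[
\F(\Hh)=\F(L)\otimes\Lt N .
\]
We write $\Omega[\kappa]=\Omega\otimes\kappa$. The lines $\Lt N$ are given arbitrary Hermitian metrics.
\end{definition}

The composite of $\Hh_{01}$ and $\Hh_{12}$ is the fiber product $\Hh_{02}=\Hh_{01}\times_{W_1}\Hh_{12}$. Its image is $L_{02}$, and taking the value in $W_1$ gives an exact sequence
\[
0\longrightarrow N_{01}\oplus N_{12}\longrightarrow N_{02}\longrightarrow K\longrightarrow0 .
\]
By Thm.~\ref{Gluing}, $A_0$ and $A_2$ act normally on $\F_{02}$. So by Thm.~\ref{Known}, $\Hh_{02}$ is again a correspondence.

Let $\kappa_{ij}\in\Lt N_{ij}$ be non-zero, and let $\hat u_1,\dots,\hat u_n\in N_{02}$ lift a basis $u_1,\dots,u_n$ of $K$. We abbreviate $\hat{\mathbf u}=\hat u_1\wedge\dots\wedge\hat u_n$ and $\mathbf u=u_1\cdots u_n$. Tensoring Thm.~\ref{Gluing} with the two lines, using the Koszul sign rule, we obtain a unique unitary bimodule map
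\begin{equation}\label{Mu}
\begin{aligned}
\mu\colon\F(\Hh_{02})&\longrightarrow\F(\Hh_{01})\boxtimes_{A_1}\F(\Hh_{12})\\
\text{with}\qquad\Omega[\kappa_{01}\wedge\hat{\mathbf u}\wedge\kappa_{12}]&\longmapsto t\cdot\Omega[\kappa_{01}]\mathbf u\boxtimes\Omega[\kappa_{12}]\quad\text{for some }t>0 .
\end{aligned}
\end{equation}
It does not depend on the choices of $\kappa_{ij}$, $\hat u_j$ or the trace.

\begin{theorem}[Coherence]\label{Coherence}
For three composable correspondences, the unitaries
\[
(\id\boxtimes\mu_{123})\circ\mu_{013}\qquad\text{and}\qquad(\mu_{012}\boxtimes\id)\circ\mu_{023}
\]
agree under the associator of the fusion product.
\end{theorem}

Step 2 below is a variant of the algebraic coherence result \cite[Thm.~2.18]{LR} that keeps track of the lines $\Lt N_{ij}$.

\begin{proof}
\emph{Step 1: Associativity of products.}
Let $\xi,\eta,\zeta$ be vectors in the three uncompleted bimodules. The products $\xi\boxtimes\eta$ and $\eta\boxtimes\zeta$ come from uncompleted Fock bimodules, so they are $L^4$-vectors. Hence $(\xi\boxtimes\eta)\boxtimes\zeta$ and $\xi\boxtimes(\eta\boxtimes\zeta)$ are defined. We claim that the associator identifies them.

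If $\xi$ and $\zeta$ have bounded densities, this is the definition of the associator. In general, let $p_i\in A_1$ and $q_j\in A_2$ be the spectral projections of these densities for $[i,i+1)$ and $[j,j+1)$. Put
\[
\theta_{ij}=(\xi p_i\boxtimes\eta)\boxtimes q_j\zeta=\xi p_i\boxtimes(\eta\boxtimes q_j\zeta).
\]
By \eqref{Product} and its mirror image, our two vectors are $\sum_j\sum_i\theta_{ij}$ and $\sum_i\sum_j\theta_{ij}$. The first bracketing shows that terms with different $j$ are orthogonal, and the second shows the same for different $i$. So the order of summation is irrelevant, which proves the claim.

\medskip\noindent\emph{Step 2: Comparison of the vacua.}
Both maps are unitary, so it suffices to show that their values on a vacuum vector differ by a positive factor. Let
\[
E=\{(v,v')\in L_{12}\mid(0,v)\in L_{01},\ (v',0)\in L_{23}\}\cong N_{03}/(N_{01}\oplus N_{12}\oplus N_{23}).
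\]
Choose bases $(u_i,0)$ of $E\cap W_1$ and $(0,w_k)$ of $E\cap W_2$. Complete them by a basis $(v_j,v_j')$ of their orthogonal complement in $E$. The $v_j$ are linearly independent, and so are the $v_j'$. Let $m$ and $n$ be the numbers of the $v_j$ and the $w_k$, and let $q=\dim N_{12}$. Choose lifts $\hat u_i\in N_{02}$, $\hat v_j\in N_{03}$, $\hat w_k\in N_{13}$, and put
\[
\Theta=\kappa_{01}\wedge\hat{\mathbf u}\wedge\hat{\mathbf v}\wedge\kappa_{12}\wedge\hat{\mathbf w}\wedge\kappa_{23}
=(-1)^{mq}\kappa_{01}\wedge\hat{\mathbf u}\wedge\kappa_{12}\wedge\hat{\mathbf v}\wedge\hat{\mathbf w}\wedge\kappa_{23}.
\]
Write $\Omega'=\Omega[\kappa_{12}]$ and $\Psi(\eta)=\Omega[\kappa_{01}]\boxtimes\eta\boxtimes\Omega[\kappa_{23}]$. By \eqref{Mu} and Step 1, the two maps send $\Omega[\Theta]$ to positive multiples of
\begin{equation}\label{TwoVectors}
\Psi(\mathbf u\mathbf v\,\Omega'\,\mathbf w)\qquad\text{and}\qquad(-1)^{mq}\,\Psi(\mathbf u\,\Omega'\,\mathbf v'\mathbf w).
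\end{equation}

For $r=\dim E$ and $y_1,\dots,y_r\in W_1\oplus-W_2$, consider the multilinear expression
\[
\psi(y_1,\dots,y_r)=\Psi\bigl(c(y_1)\cdots c(y_r)\Omega'\bigr).
\]
If $f=(v,v')\in E$, then $\Omega[\kappa_{01}]\bar v=0$ and $\bar v'\Omega[\kappa_{23}]=0$, so $\Psi\circ c(\bar f)=0$. If moreover $f$ is a unit vector orthogonal to all $y_j$, then $c(\bar f)$ annihilates $\eta=c(y_1)\cdots c(y_r)\Omega'$. In that case $\eta=c(\bar f)c(f)\eta$, and $\Psi(\eta)=0$. Thus $\psi$ vanishes whenever the projections of the $y_j$ to $E$ are linearly dependent. It follows that
\[
\psi(y_1,\dots,y_r)=\det\bigl(\langle f_i,y_j\rangle\bigr)\,\psi_0
\]
for a fixed vector $\psi_0$, where $f_i$ runs through our basis $(u_i,0),(v_j,v_j'),(0,w_k)$.

By \eqref{Action}, for any $w'_1,\dots,w'_l\in W_2$ we have
\[
\Omega'w_1'\cdots w_l'=(-1)^{lq+l(l-1)/2}\,c(0,w_l')\cdots c(0,w_1')\Omega' .
\]
Since $\psi$ is alternating, restoring the order of the factors cancels the sign $(-1)^{l(l-1)/2}$. Hence the vectors \eqref{TwoVectors} are
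\[
(-1)^{nq}G(u)G(v)G(w)\,\psi_0\qquad\text{and}\qquad(-1)^{nq}G(u)G(v')G(w)\,\psi_0,
\]
where $G$ denotes the Gram determinant. All these Gram determinants are positive.
\end{proof}

\section{Spin Geometry and Unitary Field Theory}\label{SecGeo}

We now apply these results to Dirac operators, in the setting of \cite[\S3.1]{LR} and in a fixed dimension $d\ge2$. A \emph{Clifford manifold} is a Riemannian manifold with a graded Hermitian Clifford module $\Sigma=\Sigma^+\oplus\Sigma^-$ and a compatible connection. On a closed $(d-1)$-manifold $Y$, the Clifford map $\gamma$ is defined on $TY\oplus\mathbb R\one$. All bordisms have product structure near their boundary and near the hypersurfaces along which we cut.

\subsection{The Unitary Anomaly Theory}

Let $W_Y=L^2(Y,\Sigma)$, with the complex structure $J=\pm i$ on $\Sigma^\pm$ and the real structure $i\gamma(\one)$. For a bordism $X$ from $Y_1$ to $Y_0$, the vector $\one=\partial_t$ points outward along $Y_0$ and inward along $Y_1$. In a collar, the Dirac operator is $D_X=\gamma(\one)(\partial_t-B_Y)$, where $B_Y$ is even, self-adjoint and elliptic, and anticommutes with $\gamma(\one)$. The positive spectral subspace of $B_Y$ and the $\Sigma^+$-part of $\ker B_Y$ together span a Lagrangian $L_Y\subset W_Y$. Let $\Pi_Y$ be the projection onto it.

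Let $\Hh_X$ be the space of smooth harmonic spinors on $X$, and let $X^{\cl}$ be the union of the closed components. We write $L_X\subset W_{Y_0}\oplus-W_{Y_1}$ for the closure of the space of boundary values of $\Hh_X$. We use two known facts.
\begin{enumerate}
\item[(a)] $L_X$ is a Lagrangian, and its smooth elements are boundary values of $\Hh_X$. The harmonic spinors with zero boundary value form $\Hh_{X^{\cl}}$ \cite[\S3.2]{LR}.
\item[(b)] The projection $P_X$ onto $L_X$ differs from $\Pi_{Y_0}\oplus(1-\Pi_{Y_1})$ by a smoothing operator \cite[Prop.~2.2]{Sc}, \cite[Prop.~4.1]{Gr}.
\end{enumerate}
By (b) and the inequality $\|S^{1/2}-\Pi\|_2^2\le\|S-\Pi\|_1$ of \cite{PS}, the left and right covariances of $L_X$ are equivalent to $\Pi_{Y_0}$ and $\Pi_{Y_1}$. These satisfy \eqref{TraceCond}. So $\Hh_X^c=L_X\oplus\Hh_{X^{\cl}}$, which contains $\Hh_X$ as a dense subspace, is a correspondence.

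\begin{definition}[The twist]
With the $L^2$-metric on $\Hh_{X^{\cl}}$, we put
\[
T(Y)=A_{\Pi_Y}=B(\F(L_Y)),\qquad T(X)=\F(L_X)\otimes\Lt(\Hh_{X^{\cl}})_J .
\]
\end{definition}

These are completions of the algebras and bimodules of \cite[\S3.3]{LR}.

\begin{theorem}[Anomaly theory]\label{Twist}
If a closed hypersurface $Z$ cuts $X$ into bordisms $X_0$ and $X_1$, then \eqref{Mu} defines a unitary isomorphism of graded $T(Y_0)$-$T(Y_1)$-bimodules
\[
\mu\colon T(X)\longrightarrow T(X_0)\boxtimes_{T(Z)}T(X_1).
\]
These isomorphisms are natural for isomorphisms of Clifford manifolds, and coherent for decompositions into three pieces.
\end{theorem}

\begin{proof}
We show that $\Hh_X^c$ is the composite of $\Hh_{X_0}^c$ and $\Hh_{X_1}^c$. By Thm.~\ref{Fusion}, $L_{X_0}\circ L_{X_1}$ is a Lagrangian. It contains the boundary values of $\Hh_X$, hence the Lagrangian $L_X$, and so the two are equal.

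Let $S$ be the right covariance of $L_{X_0}$ and $S'$ the left covariance of $L_{X_1}$. Every $w\in K$ satisfies $w=(S'-S)w$, so it is smooth by (b). By (a), an element of the kernel of the composite is therefore a pair of smooth harmonic spinors that agree on $Z$ and vanish on $\partial X$. Such a pair glues to a harmonic spinor on $X$, by elliptic regularity. So the kernel is $\Hh_{X^{\cl}}$.

Hence the fiber product is $L_X$ over each component of $X$ with boundary, and $\Hh_X$ over each closed component. This identification extends the restriction of smooth harmonic spinors, so it is compatible with repeated cutting and with isomorphisms. Now apply Thm.~\ref{Coherence}.
\end{proof}

\subsection{The Free Fermion}

A \emph{$T$-twisted field theory} consists of a graded left $T(Y)$-module $F(Y)$ for each $Y$, with $F(\emptyset)=\C$, and an even bounded $T(Y_0)$-linear map
\[
F(X)\colon F(Y_0)\longrightarrow T(X)\boxtimes_{T(Y_1)}F(Y_1)
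\]
for each bordism. These must be natural for isomorphisms and satisfy
\begin{equation}\label{Natural}
(\mu\boxtimes\id)\circ F(X)=(\id\boxtimes F(X_1))\circ F(X_0).
\end{equation}
Taking adjoints gives maps in the direction used in \cite[\S4.1]{LR}.

Let $X'$ be a copy of $X$ with Clifford map $-\gamma$ and the opposite grading. The \emph{double} $\tilde X=X\cup X'$ is glued along $\partial X$ by Clifford multiplication with the outward normal. Its Dirac operator is invertible if $\Hh_{X^{\cl}}=0$ \cite[Ch.~9]{BW}.

\begin{definition}[The free fermion]
Let $F(Y)=L^2(T(Y),\Tr)$ be the space of Hilbert--Schmidt operators on $\F(L_Y)$, so that $T(X)\boxtimes_{T(Y_1)}F(Y_1)=T(X)$. If $\Hh_{X^{\cl}}=0$, put
\[
z(X)=\det\nolimits_\zeta\bigl(D_{\tilde X}^2\bigr)^{1/8},\qquad\omega_X=z(X)\,\Omega_X\in T(X).
\]
Otherwise, put $\omega_X=0$. In both cases, we define $F(X)a=a\,\omega_X$.
\end{definition}

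\begin{theorem}[Free fermion]\label{Fermion}
$F$ is a $T$-twisted field theory. For closed $X$, the element $F(X)\in T(X)$ vanishes if $X$ has non-zero harmonic spinors. Otherwise $T(X)=\C$ and
\[
F(X)=\det\nolimits_\zeta(D_X^-D_X^+)^{1/2}.
\]
\end{theorem}

The last number is the Quillen norm of the canonical element of the determinant line. So the partition function is the one asked for in \cite[\S4.1]{LR}, written in a unit frame.

The proof compares two Fredholm determinants. Let $X=X_0\cup_ZX_1$, with covariances $S$ and $S'$ on $W_Z$ as above, and put
\[
M=SS'+(1-S)(1-S').
\]
By (b), $M-1$ is of trace class. It preserves $\Sigma^\pm$, so $|\det M|$ is the same for the complex structures $i$ and $J$. The first computation is the familiar overlap formula for Gaussian states.

\begin{lemma}\label{Overlap}
For the standard trace on $T(Z)$, we have $\|\Omega_{X_0}\boxtimes\Omega_{X_1}\|^2=|\det M|^{1/2}$.
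\end{lemma}

\begin{proof}
By \eqref{Norm}, the left hand side is $\Tr(hk)$, where $h$ and $k$ are the density matrices of $\varphi_S$ and $\varphi_{S'}$. We have $W_Z=V\oplus\bar V$ with $V=L^2(Z,\Sigma^+)$. As the Dirac operator is odd, $S$ and $S'$ preserve $V$. Call their restrictions $s$ and $s'$. On $\bar V$, the operator $M$ is the conjugate of $M|_V$. So it suffices to prove that
\begin{equation}\label{Gauss}
\Tr(hk)=\det\bigl(ss'+(1-s)(1-s')\bigr).
\end{equation}
Suppose first that $V$ is finite-dimensional and that $s,s'$ are invertible. Then $h=\det(s)\Lambda(s^{-1}(1-s))$, and likewise for $k$, so \eqref{Gauss} follows from $\Tr\Lambda(a)=\det(1+a)$. By continuity, invertibility is not needed.

In general, let $V_n\subset V$ be the spectral subspace of $B_Z$ for $[-n,n]$. Factor $\F(L_Z)=\F_n\otimes\F_n'$, where $\F_n$ is the Fock module of $V_n\oplus\bar V_n$. The partial traces $h_n,k_n$ over $\F_n'$ are the density matrices for the compressions $s_n,s_n'$ to $V_n$, so they satisfy \eqref{Gauss}. Let $p_n$ be the vacuum projection of $\F_n'$. The maps $h\mapsto h_n\otimes p_n$ are contractions in trace norm, and they are eventually the identity on each element of a dense subspace. Hence $h_n\otimes p_n\to h$ in trace norm. Since $S-\Pi_Z$ is of trace class, $s_n\oplus\Pi_Z|_{V\ominus V_n}-s\to0$ in trace norm as well. The same holds for $k$ and $s'$, so both sides of \eqref{Gauss} converge.
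\end{proof}

For the second computation, let $\mathcal D(X)$ be the zeta determinant of the square of $D_X$ with the self-adjoint boundary condition $P_X(\Phi|_{\partial X})=0$. For a closed hypersurface $Y$, put
\[
C(Y)=2^{-\zeta_{B_Y^2}(0)-\dim\ker B_Y}.
\]
Both quantities are multiplicative under disjoint unions, and $\mathcal D(X')=\mathcal D(X)$.

\begin{theorem}[Loya--Park \cite{LP}]\label{LoyaPark}
Let a closed manifold with invertible Dirac operator $D$ be cut along $Y$ into $X_+$ and $X_-$, with product structure near $Y$. Let $P_\pm$ be the orthogonal projections in $L^2(Y,\Sigma)$ onto the two spaces of Cauchy data. Then
\[
\det\nolimits_\zeta(D^2)=C(Y)\,\mathcal D(X_+)\,\mathcal D(X_-)\,\det(P_++P_-).
\]
\end{theorem}

In \cite{LP}, the spaces of Cauchy data are written as graphs of unitaries $\kappa_\pm$ between the eigenspaces of $\gamma(\one)$. The last factor then appears as $\det\frac14(2+u+u^{-1})$ with $u=-\kappa_-\kappa_+^{-1}$. This is the Schur complement form of $\det(P_++P_-)$.

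\begin{lemma}\label{Zeta}
If $\Hh_{X^{\cl}}=0$, then $z(X)^2=z(X_0)^2z(X_1)^2\,|\det M|^{1/2}$.
\end{lemma}

\begin{proof}
Closed components of $X_0$ and $X_1$ contribute equally to both sides, so we discard them. Cutting $\tilde X_i$ along $\partial X_i$ gives $P_++P_-=1$. Hence
\[
z(X_i)^8=C(Y_i)\,C(Z)\,\mathcal D(X_i)^2,\qquad i=0,1 .
\]
The double $\tilde X$ is a cycle of four pieces $X_0,X_1,X_1',X_0'$. We cut it along $Y_0\sqcup Y_1\sqcup Z\sqcup Z'$ into the two alternating halves
\[
X_+=X_0\sqcup X_1',\qquad X_-=X_1\sqcup X_0' .
\]
Then Thm.~\ref{LoyaPark} gives $z(X)^8=z(X_0)^8z(X_1)^8\det(P_++P_-)$. It remains to show that $\det(P_++P_-)=|\det M|^2$.

Write
\[
P_{X_0}=\begin{pmatrix}R&\beta\\ \beta^*&1-S\end{pmatrix},\qquad P_{X_1}=\begin{pmatrix}S'&\beta'\\ \beta'^*&1-R'\end{pmatrix}.
\]
Spinors on $X'$ are identified with those on $X$ by $\gamma(\one)$ along $Y_0$ and by $-\gamma(\one)$ along $Y_1$. Along $Z'$ we change coordinates by $\gamma(\one)$. Since $L_{X_i}^\perp=(\gamma(\one)\oplus-\gamma(\one))L_{X_i}$, the projections for $X_0'$ and $X_1'$ become
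\[
\begin{pmatrix}1-R&\beta\\ \beta^*&S\end{pmatrix}\qquad\text{and}\qquad1-P_{X_1}.
\]
Add up all four projections. With respect to $(W_{Y_0}\oplus W_{Y_1})\oplus(W_Z\oplus W_{Z'})$, we obtain
\[
P_++P_-=\begin{pmatrix}1&Q\\ Q^*&Q'\end{pmatrix},\qquad Q=\begin{pmatrix}\beta&\beta\\ \beta'^*&-\beta'^*\end{pmatrix},\qquad Q'=\begin{pmatrix}1-S+S'&0\\0&1+S-S'\end{pmatrix}.
\]
Here $Q$ and $Q'-1$ are of trace class. From $\beta^*\beta=S(1-S)$ and $\beta'\beta'^*=S'(1-S')$, we get
\[
Q'-Q^*Q=GG^*,\qquad G=\begin{pmatrix}1-S&S'\\-S&1-S'\end{pmatrix}.
\]
So $\det(P_++P_-)=\det(GG^*)$. Now put $M_0=S^2+(1-S)^2$, which is invertible and differs from $1$ by a trace class operator. Then
\[
G_0=\begin{pmatrix}1-S&-S\\S&1-S\end{pmatrix}\qquad\text{satisfies}\qquad G_0^*G_0=M_0\oplus M_0,\quad G_0G=\begin{pmatrix}M_0&S'-S\\0&M\end{pmatrix}.
\]
Therefore $\det(GG^*)\det(M_0)^2=\det(G_0GG^*G_0^*)=\det(M_0)^2\,|\det M|^2$.
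\end{proof}

\begin{proof}[Proof of Thm.~\ref{Fermion}]
The map $F(X)$ is bounded, because the Hilbert--Schmidt norm dominates the operator norm. Naturality is clear. In the matrix picture from the proof of Thm.~\ref{Gluing}, $F(X_1)$ is right multiplication by $\omega_{X_1}$. So \eqref{Natural} amounts to
\[
\mu(\omega_X)=\omega_{X_0}\boxtimes\omega_{X_1}.
\]

Suppose that $\Hh_{X^{\cl}}\neq0$, so that $\omega_X=0$. Then either one of the $\omega_{X_i}$ is zero, or $K$ contains a unit vector $u$. In the second case $\Omega_{X_0}\bar u=0$ and $\bar u\,\Omega_{X_1}=0$, so
\[
\Omega_{X_0}\boxtimes\Omega_{X_1}=\Omega_{X_0}(u\bar u+\bar uu)\boxtimes\Omega_{X_1}=0 .
\]
Suppose that $\Hh_{X^{\cl}}=0$. Then by \eqref{Mu}, $\mu(\omega_X)$ is a positive multiple of $\omega_{X_0}\boxtimes\omega_{X_1}$. The two vectors have the same norm by Lemmas~\ref{Overlap} and~\ref{Zeta}, so they are equal.

Finally, let $X$ be closed with $D_X$ invertible. Then $\tilde X=X\sqcup X'$, and $z(X)=\det_\zeta(D_X^2)^{1/4}=\det_\zeta(D_X^-D_X^+)^{1/2}$.
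\end{proof}

\begin{remark}
In \cite[\S4.1]{LR} it is proposed to take an irreducible Fock module for $F(Y)$. This is incompatible with a partition function that vanishes exactly in the presence of harmonic spinors. Indeed, let $X=X_0\cup_ZX_1$ be closed and connected, with non-zero harmonic spinors and $Z\ne\emptyset$. The doubles of the $X_i$ have no harmonic spinors, so \eqref{Natural} forces $F(X_0)$ and $F(X_1)$ to be non-zero. If $F(Z)$ were irreducible, then $F(X_1)\colon F(Z)\to T(X_1)$ would be invertible, and \eqref{Natural} would give $F(X)\ne0$. In our module $F(Y)=\F(L_Y)\otimes\overline{\F(L_Y)}$, the usual state space appears as the multiplicity space.
\end{remark}

\section{Outlook}\label{SecOut}

As in \cite{LR}, we have constructed the values of $T$ and $F$ and proved their gluing laws, without fixing a model for the geometric bordism bicategory. We have not discussed smooth dependence on the geometry. Here our Lagrangian $L_Y$ jumps when an eigenvalue of $B_Y$ crosses zero, although the algebra $T(Y)$ depends only on the equivalence class of $\Pi_Y$.

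Thm.~\ref{Fusion} describes every fusion product in type III, but we prove coherence only in the semifinite case, which is the exact range of validity of \eqref{Exp}. The extensions of $T$ to manifolds with corners proposed in \cite[\S4]{LR} are not treated here. Thm.~\ref{Gluing} puts a constraint on them: wherever type III algebras occur, as they do for intervals in a circle, the gluing law for Fock bimodules cannot be the composition of Lagrangian relations.

\end{document}
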